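\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A short proof of the Blecher--Weaver theorem]{A short proof of the Blecher--Weaver theorem\\ on quantum measurable cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher and Weaver characterized four measurability properties of a cardinal $\kappa$ by the existence of singular states on $B(\ell^2(\kappa))$. For pure states, their proof uses the solution of the Kadison--Singer problem, quantum filters, and Ulam's results on measurable cardinals. We prove the whole theorem from two short lemmas: a countable colouring of the basis, and one application of the Hahn--Banach theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa$ and $\lambda$ be uncountable cardinals. A \emph{measure} on $\kappa$ will mean a probability measure defined on all subsets of $\kappa$. It is \emph{${<}\lambda$-additive} if it is additive on every family of fewer than $\lambda$ disjoint sets. The cardinal $\kappa$ is \emph{Ulam real-valued measurable} if it carries a countably additive measure vanishing on singletons, and \emph{real-valued measurable} if it carries a ${<}\kappa$-additive one. Requiring the measure to be $\{0,1\}$-valued defines \emph{Ulam measurable} and \emph{measurable} cardinals, respectively.

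A state $\phi$ on $B(\ell^2(\kappa))$ is \emph{${<}\lambda$-additive} if $\phi(\sum p_i)=\sum\phi(p_i)$ for every family of fewer than $\lambda$ mutually orthogonal projections. Countable additivity is the case $\lambda=\aleph_1$. A state is \emph{singular} if it vanishes on all rank one projections, and \emph{pure} if it is an extreme point of the set of states.

\begin{theorem}[Blecher--Weaver {\cite[Theorem 2.4]{BW}}]\label{main}
An uncountable cardinal $\kappa$ is
\begin{itemize}
\item[(i)] Ulam real-valued measurable if and only if there is a singular countably additive state on $B(\ell^2(\kappa))$;
\item[(ii)] Ulam measurable if and only if there is a singular countably additive pure state on $B(\ell^2(\kappa))$;
\item[(iii)] real-valued measurable if and only if there is a singular ${<}\kappa$-additive state on $B(\ell^2(\kappa))$;
\item[(iv)] measurable if and only if there is a singular ${<}\kappa$-additive pure state on $B(\ell^2(\kappa))$.
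\end{itemize}
\end{theorem}

\subsection*{The previous proof}
Parts (i) and (iii) are the easy ones. In \cite{BW}, part (iii) rests on a transfinite monotone convergence lemma. Dzhenzher \cite[Section 4]{Dz} recently gave a shorter proof of that lemma, and Step 2 below uses the same argument.

The difficulty lies in (ii) and (iv). The only earlier proof of these that we know is the original one \cite[Sections 4--6]{BW}, which runs as follows.

To obtain a pure state from a measure, it extends the Marcus--Spielman--Srivastava paving theorem \cite{MSS} to nonseparable spaces. (On a separable space, purity of the analogous states is an older theorem of Anderson \cite{An2}.)

For the converse, it combines Farah and Weaver's quantum filters, regularity of countably additive states \cite{Ha}, and Anderson's results on multiplicative domains \cite{An1} to prove an excision theorem. Excision shows that a countably additive pure state is normal on countably generated von Neumann subalgebras, and this gives $\kappa>2^{\aleph_0}$. Part (iv) then follows from Ulam's theorem that a real-valued measurable cardinal above $2^{\aleph_0}$ is measurable (see \cite[Chapter 10]{Je}). Part (ii) needs a further minimal cardinal argument.

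\subsection*{What is new}
We give a single proof of (ii) and (iv) that uses none of these results. Apart from elementary facts about operators and integrals, it needs only the Hahn--Banach theorem and the extension of filters to ultrafilters. It does not use the GNS representation or the spectral theorem. There are two points.
\begin{itemize}
\item A countably additive measure allows us to pave an operator with \emph{countably} many diagonal projections. Such pavings are easy to find, and they are exact. This replaces \cite{MSS}.
\item Suppose that a pure state allowed $\kappa$ to be cut into finitely many pieces of arbitrarily small measure. Then it would be arbitrarily small on operators that dominate every rank one diagonal projection. The same countable paving shows that this contradicts countable additivity. The required ultrafilter is then obtained directly on $\kappa$, with no comparison of cardinals.
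\end{itemize}
Sections 2 and 3 contain the complete proof. Section 4 is not needed for it, and records a by-product: every countably additive pure state is diagonalizable.

\section{Two lemmas}

Write $H=\ell^2(\kappa)$, with standard basis $(e_\alpha)_{\alpha\in\kappa}$. For $A\subseteq\kappa$, let $P_A$ be the projection onto $\ell^2(A)$.

The first lemma rests on the familiar fact that countably many operators split into separable blocks. A version of this fact is applied to countably additive states in \cite[Section 5]{BL}, to prove sequential continuity.

\begin{lemma}\label{colour}
Let $h_1,h_2,\ldots\in B(H)$ be self-adjoint. Then $\kappa$ is a disjoint union of sets $C_1,C_2,\ldots$ such that, for all $n$ and $k$,
\begin{itemize}
\item[(a)] $P_{C_k}h_nP_{C_k}$ is diagonal;
\item[(b)] if $h_n\ge P_{\{\alpha\}}$ for every $\alpha\in\kappa$, then $h_n\ge P_{C_k}$.
\end{itemize}
\end{lemma}

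\begin{proof}
Join $\alpha$ and $\beta$ by an edge if $\langle h_ne_\alpha,e_\beta\rangle\ne0$ for some $n$. Vectors in $H$ have countable support, so each vertex has countably many neighbours. Hence each connected component $S$ of this graph is countable. Every $h_n$ is block diagonal with respect to $H=\bigoplus_S\ell^2(S)$.

Label the points of each component by distinct positive integers, and let $C_k$ be the set of all points labelled $k$. Then $C_k$ meets each component in at most one point, which gives (a). Under the hypothesis of (b), it also gives $h_n\ge P_{C_k\cap S}$ for every $S$. So for $v\in H$,
\[
\langle h_nv,v\rangle=\sum_S\langle h_nP_Sv,P_Sv\rangle
\ge\sum_S\|P_{C_k\cap S}\,v\|^2=\|P_{C_k}v\|^2. \qedhere
\]
\end{proof}

The second lemma is a special case of Herv\'e's classical description of extreme points by upper envelopes (see \cite[Chapter I]{Al}). We prove it directly.

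\begin{lemma}\label{envelope}
Let $\phi$ be a pure state on $B(H)$, and let $a_1,\ldots,a_m\in B(H)$ be self-adjoint with $\phi(a_j)<\varepsilon$ for all $j$. Then there is a self-adjoint $h\in B(H)$ such that $\phi(h)<\varepsilon$ and $h\ge a_j$ for all $j$.
\end{lemma}

\begin{proof}
On the real vector space of $m$-tuples of self-adjoint operators, define
\[
q(x_1,\ldots,x_m)=\inf\{\phi(h): h=h^*,\ h\ge x_j\text{ for all }j\}.
\]
This number lies between $\phi(x_1)$ and $\max_j\|x_j\|$, and $q$ is sublinear. By the Hahn--Banach theorem, there is a linear functional below $q$ that agrees with $q$ at $(a_1,\ldots,a_m)$. Write it as $(x_1,\ldots,x_m)\mapsto\sum_j\psi_j(x_j)$.

Each $\psi_j$ is positive, since for $x\ge0$ the choice $h=0$ gives
\[
-\psi_j(x)\le q(0,\ldots,-x,\ldots,0)\le0.
\]
Also $\sum_j\psi_j(x)\le q(x,\ldots,x)=\phi(x)$ for all self-adjoint $x$. Replacing $x$ by $-x$ shows that $\sum_j\psi_j=\phi$. Since $\phi$ is pure, $\psi_j=t_j\phi$ with $t_j\ge0$ and $\sum_jt_j=1$. Thus $q(a_1,\ldots,a_m)=\sum_jt_j\phi(a_j)<\varepsilon$.
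\end{proof}

\section{Proof of Theorem \ref{main}}

Take $\lambda=\aleph_1$ for parts (i) and (ii), and $\lambda=\kappa$ for parts (iii) and (iv). In both cases ${<}\lambda$-additivity implies countable additivity. Steps 1 and 2 prove (i) and (iii). Adding Steps 3 and 4 proves (ii) and (iv).

\subsection*{Step 1: from a state to a measure}
If $\phi$ is a singular ${<}\lambda$-additive state, then $\mu(A)=\phi(P_A)$ is a ${<}\lambda$-additive measure vanishing on singletons.

\subsection*{Step 2: from a measure to a state}
Let $\mu$ be a ${<}\lambda$-additive measure vanishing on singletons. As in \cite{BW}, define a state by
\[
\phi_\mu(x)=\int_\kappa\langle xe_\alpha,e_\alpha\rangle\,d\mu(\alpha).
\]
It is singular, because for a rank one projection the integrand has countable support.

Let $(p_i)_{i\in I}$ be mutually orthogonal projections with $|I|<\lambda$, and put $f_i(\alpha)=\langle p_ie_\alpha,e_\alpha\rangle\ge0$. Since $\sum_i\phi_\mu(p_i)\le1$, the set $J=\{i:\phi_\mu(p_i)>0\}$ is countable. Each $f_i$ with $i\notin J$ vanishes off a null set, and a union of fewer than $\lambda$ null sets is null. So, by ordinary monotone convergence,
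\[
\phi_\mu\Big(\sum_{i\in I}p_i\Big)=\int\sum_{i\in I}f_i\,d\mu
=\int\sum_{i\in J}f_i\,d\mu=\sum_{i\in J}\phi_\mu(p_i)=\sum_{i\in I}\phi_\mu(p_i).
\]
Thus $\phi_\mu$ is ${<}\lambda$-additive.

\subsection*{Step 3: from a $\{0,1\}$-valued measure to a pure state}
Let $\mu$ be countably additive and $\{0,1\}$-valued. We show that $\phi_\mu$ is the only state $\psi$ satisfying
\begin{equation}\label{ext}
\psi(P_A)=\mu(A)\qquad\text{for all }A\subseteq\kappa.
\end{equation}
This implies that $\phi_\mu$ is pure. Indeed, if $\phi_\mu$ is a proper convex combination of two states, then both satisfy \eqref{ext}, because $\mu(A)$ is an endpoint of $[0,1]$.

We use the argument of Kadison and Singer \cite{KS} that paving implies uniqueness. Let $\psi$ satisfy \eqref{ext}. Then $\psi$ and $\phi_\mu$ agree on the diagonal operators, which form the closed linear span of the $P_A$. Given a self-adjoint $x$, apply Lemma \ref{colour} with every $h_n=x$. By countable additivity, some $C=C_k$ has $\mu(C)=1$. Both states vanish on $1-P_C$, and $P_CxP_C$ is diagonal. Hence, by the Cauchy--Schwarz inequality,
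\[
\psi(x)=\psi(P_CxP_C)=\phi_\mu(P_CxP_C)=\phi_\mu(x).
\]

\subsection*{Step 4: from a pure state to a $\{0,1\}$-valued measure}
Let $\phi$ be a singular ${<}\lambda$-additive pure state, and let $\mu(A)=\phi(P_A)$ as in Step 1.

\smallskip
\noindent\textbf{Claim.} \emph{For some $\varepsilon>0$, the set $\kappa$ is not a finite union of sets of $\mu$-measure less than $\varepsilon$.}
\smallskip

Suppose not. For each $n$, cover $\kappa$ by finitely many sets $A$ with $\mu(A)<1/n$, and apply Lemma \ref{envelope} to their projections $P_A$. Every $\alpha$ lies in one of these sets, so we obtain a self-adjoint $h_n$ with
\[
\phi(h_n)<1/n\qquad\text{and}\qquad h_n\ge P_{\{\alpha\}}\quad\text{for all }\alpha\in\kappa.
\]
Apply Lemma \ref{colour} to the sequence $(h_n)$. By (b), $\mu(C_k)\le\phi(h_n)<1/n$ for all $n$ and $k$. So $\kappa=\bigcup_kC_k$ is a countable union of null sets. This contradiction proves the claim.

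By the claim, the complements of the sets of $\mu$-measure less than $\varepsilon$ have the finite intersection property. Extend them to an ultrafilter $\mathcal U$. Put $\nu(A)=1$ if $A\in\mathcal U$, and $\nu(A)=0$ otherwise. Then $\nu$ is finitely additive, $\nu(\kappa)=1$, and
\begin{equation}\label{small}
\mu(A)<\varepsilon\quad\Longrightarrow\quad\nu(A)=0.
\end{equation}
In particular, $\nu$ vanishes on singletons.

Finally, let $(A_i)_{i\in I}$ be disjoint sets with $|I|<\lambda$. Since $\mu$ is ${<}\lambda$-additive, there is a finite $F\subseteq I$ with $\mu(\bigcup_{i\notin F}A_i)<\varepsilon$. By \eqref{small}, $\nu$ vanishes on this union and on each $A_i$ with $i\notin F$. Hence
\[
\nu\Big(\bigcup_{i\in I}A_i\Big)=\sum_{i\in F}\nu(A_i)=\sum_{i\in I}\nu(A_i).
\]
So $\nu$ is a ${<}\lambda$-additive $\{0,1\}$-valued measure on $\kappa$ vanishing on singletons. This completes the proof of Theorem \ref{main}. \qed

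\section{A by-product}

Anderson's conjecture asserts that every pure state on $B(H)$ is an ultrafilter limit of the vector states of some orthonormal basis. Blecher and Weaver remark that it would make their theorem easy \cite[Section 4]{BW}, but Koszmider \cite{Ko} has since refuted it in ZFC. The proof above shows that it does hold for countably additive states. We have not seen this stated elsewhere.

Here, and only here, we use Kadison's transitivity theorem \cite[Section 5.4]{KR} in the following form. If $\pi$ is an irreducible representation of a unital C*-algebra and $\xi,\eta$ are unit vectors, then $\pi(u)\eta=\xi$ for some unitary $u$ in the algebra.

\begin{corollary}
Let $\phi$ be a pure state on $B(H)$ such that $\mu(A)=\phi(P_A)$ is countably additive. Then there are an orthonormal basis $(v_\alpha)_{\alpha\in\kappa}$ and an ultrafilter $\mathcal U$ on $\kappa$, closed under countable intersections, such that
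\[
\phi(x)=\lim_{\alpha\to\mathcal U}\langle xv_\alpha,v_\alpha\rangle\qquad\text{for all }x\in B(H).
\]
\end{corollary}

\begin{proof}
Step 4 used additivity of $\phi$ only through $\mu$, and used singularity only to see that $\nu$ vanishes on singletons. So it provides $\varepsilon$, $\mathcal U$ and a countably additive $\nu$ satisfying \eqref{small}. Since $\mathcal U$ is closed under countable intersections, $\mu$ attains its infimum over $\mathcal U$ at some $D\in\mathcal U$, and $\mu(D)\ge\varepsilon$. By minimality, $\mu(A\cap D)=\mu(D)$ for $A\in\mathcal U$. Taking complements, we get $\mu(A\cap D)=\mu(D)\nu(A)$ for every $A$.

The state $\psi(x)=\phi(P_DxP_D)/\mu(D)$ therefore satisfies $\psi(P_A)=\nu(A)$ for all $A$, and Step 3 gives $\psi=\phi_\nu$. Let $\pi$ be the GNS representation of $\phi$, with cyclic vector $\xi$. It is irreducible, and $\psi$ is the vector state of the unit vector $\eta=\mu(D)^{-1/2}\pi(P_D)\xi$. Choose a unitary $u\in B(H)$ with $\pi(u)\eta=\xi$. Then $\phi(x)=\phi_\nu(u^*xu)$, which is the required formula with $v_\alpha=ue_\alpha$.
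\end{proof}

\end{document}
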